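\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\def\bbe{{\mathbb E}}
\def\bbp{{\mathbb P}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\tolaw}{\stackrel{law}{\longrightarrow}}

\title{Rectangular Young tableaux and the Jacobi ensemble:\\
a proof by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchal showed that the diagonals of a random rectangular Young tableau with
real entries are Jacobi ensembles. From this he deduced the law of the corner
of a standard tableau and the fluctuations along the edges. We give a short,
self-contained proof of his theorem, for all rectangles and all diagonals at
once. No volume is evaluated: the density is a polynomial, and its visible
factors already exhaust its degree. We then derive the results on the corner
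and on the edges.
\end{abstract}

\section{Statement of the results}

A standard Young tableau of size $(m,n)$ is an array with $m$ rows and $n$
columns which contains each of the integers $1,\ldots,mn$ once and increases
along rows and columns. Throughout, $X=(X_{i,j})$ is chosen uniformly among
these arrays.

Pittel and Romik \cite{pitt} found the limit surface of $X$, and Marchal
\cite{mar} determined fluctuations on its boundary. His results rest on one
exact formula, Theorem 3 below, and the purpose of this note is to give a
simpler proof of that formula. We first recall its consequences, starting at
the corner.

\begin{thm}
For $n\leq q\leq mn-m+1$,
$$
\bbp(X_{1,n}=q)=\frac{\binom{q-1}{n-1}\binom{mn-q}{m-1}}{\binom{mn}{m+n-1}}.
$$
\end{thm}

\begin{coro}
Fix $\rho>0$, take $m=\floor{\rho n}$ and let $G$ be a standard Gaussian
variable. As $n\to\infty$,
$$
\left(\frac{1+\rho}{\rho}\right)^{3/2}
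\frac{X_{1,n}-\bbe X_{1,n}}{n^{3/2}}\tolaw G.
$$
\end{coro}

Along the edge the fluctuations are smaller. Let $TW$ have the Tracy--Widom
distribution of the unitary class.

\begin{thm}
Fix $0<t<\rho$ and take $m=\floor{\rho n}$. There is a constant
$r=r(t,\rho)>0$ such that, as $n\to\infty$,
$$
r\,\frac{X_{\floor{tn},n}-\bbe X_{\floor{tn},n}}{n^{4/3}}
\tolaw TW-\bbe\, TW.
$$
\end{thm}

These statements correct two normalizations in the arXiv version of
\cite{mar}. The constant in Corollary 1 is printed there as
$\sqrt2(1+\rho)$, which agrees with ours for the square. The limit in
Theorem 2 is printed as $TW$, whose mean is not zero. Also, Theorem 2 is
stated there for $\rho=1$ only.

The main theorem concerns tableaux with real entries.

\medskip\noindent
{\bf Definition.} Let $\mathcal Y_{m,n}$ be the set of $m\times n$ arrays with
entries in $(0,1)$ which increase along rows and columns, and let
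$Y=(Y_{i,j})$ be uniform on $\mathcal Y_{m,n}$. For $1\leq \ell\leq m+n-1$,
the diagonal $D_\ell$ is the increasing list of the entries $Y_{i,j}$ with
$j-i=n-\ell$. Thus $D_1=(Y_{1,n})$ and $D_{m+n-1}=(Y_{m,1})$. We write
$$
\Delta(x_1,\ldots,x_k)=\prod_{1\leq i<j\leq k}(x_j-x_i).
$$

\begin{thm}[main theorem]
Let $m,n\geq1$ and $1\leq\ell\leq m+n-1$. Let $k$ be the length of $D_\ell$,
and put $a=|n-\ell|$ and $b=|m-\ell|$. On the simplex $0<x_1<\cdots<x_k<1$,
the density of $D_\ell$ is proportional to
\begin{equation}\label{jac}
J(x)=\Delta(x_1,\ldots,x_k)^2\prod_{i=1}^k x_i^{a}(1-x_i)^{b}.
\end{equation}
\end{thm}

This is the Jacobi unitary ensemble. The cases $\ell\leq m=n$,
$\ell\leq m<n$ and $m<\ell\leq n$ are Theorems 3, 4(i) and 4(ii) of
\cite{mar}. In the first two $k=\ell$, and in the third $k=m$.

The earlier proofs known to us go through closed formulas for the parts of the
tableau on each side of the diagonal. Marchal starts from the Vandermonde
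formula for the volume of a Gelfand--Tsetlin polytope \cite{bary}. He extends
it by an asymptotic argument in which extra points collapse onto $0$ and $1$,
and concludes with a sampling algorithm. The formula had appeared before in
the language of interlacing particles. Baik, Borodin, Deift and Suidan
\cite{bbds} obtained it for the diagonals of maximal length from
Karlin--McGregor determinants. Fleming, Forrester and Nordenstam
\cite[Sections 2 and 3]{ffn} obtained it for all diagonals, by the shortest
argument we have seen. They count lattice patterns by an induction on
determinants, add frozen particles according to three ranges of $\ell$, and
pass to a continuum limit. They also realize the model with random matrices.
Kim and Oh \cite{kim} deduce an equivalent generating function from the
Gelfand--Tsetlin volume, again by freezing.

Our observation is that these closed formulas are not needed. Each diagonal
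that is integrated out raises the degree in each variable by at most one, so
the density has degree at most $m+n-2$ in each variable. The factors of $J$
can be seen without computation, and $J$ already has that degree. The proof
therefore needs no volume formula, no determinant, no limit of auxiliary
models and no separate treatment of the ranges of $\ell$.

Two ingredients are classical. Finding factors and comparing degrees is the
usual way to evaluate the Vandermonde determinant. The fact that interlacing
integrals preserve alternating polynomials underlies the computation of
Gelfand--Tsetlin volumes; see \cite{bary,bg}. What we have not found elsewhere
is the use of the degree in each variable, together with the crude bound
\eqref{bound} below, to determine the density.

Section 2 contains the whole proof of Theorem 3. Theorem 1 is deduced in
Section 3, and the two limit laws in Section 4. Section 5 comments on other
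shapes.

\section{The diagonals of a continuous tableau}

A polynomial is \emph{alternating} if it changes sign whenever two of its
variables are exchanged; for one variable this is no condition. Such a
polynomial vanishes when two variables are equal, so it is divisible by
$\Delta$.

\begin{lem}
If $f(y_1,\ldots,y_p)$ is an alternating polynomial of degree at most $d$ in
each variable, then
\begin{equation}\label{int}
F(z_0,\ldots,z_p)=\int_{z_0}^{z_1}dy_1\cdots\int_{z_{p-1}}^{z_p}dy_p\
f(y_1,\ldots,y_p)
\end{equation}
is an alternating polynomial of degree at most $d+1$ in each variable.
\end{lem}

\noindent{\bf Proof.}
The polynomial $g(w_1,\ldots,w_p)=\int_0^{w_1}\cdots\int_0^{w_p}f$ is
alternating, of degree at most $d+1$ in each variable. Writing
$\int_{z_{s-1}}^{z_s}=\int_0^{z_s}-\int_0^{z_{s-1}}$ expands $F$ into $2^p$
signed values of $g$. Those with a repeated argument vanish, which leaves
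$$
F=\sum_{s=0}^p(-1)^s\,g(z_0,\ldots,z_{s-1},z_{s+1},\ldots,z_p).
$$
This gives the degree bound. Exchanging $z_{s-1}$ and $z_s$ interchanges two of
these values of $g$, which carry opposite signs, and changes the sign of all
the others. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem 3.}
For $0<x_1<\cdots<x_k<1$, let $P(x)$ be the volume of the set of ways to
complete $D_\ell=x$ to an element of $\mathcal Y_{m,n}$. The density of
$D_\ell$ is proportional to $P$. Adjacent cells lie on adjacent diagonals, so
$P=A_\ell B_\ell$, where $A_\ell(x)$ is the volume of the admissible fillings
of $D_1,\ldots,D_{\ell-1}$ and $B_\ell(x)$ is that of
$D_{\ell+1},\ldots,D_{m+n-1}$.

\smallskip\noindent\emph{The degree.}
We claim that $A_\ell$ is an alternating polynomial of degree at most $\ell-1$
in each variable. This holds for $A_1=1$. Given $D_{\ell+1}$, the constraints
on the entries of $D_\ell$ are
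$$
Y_{i,j-1}<Y_{i,j}<Y_{i+1,j},\qquad\mbox{where } Y_{i,0}=0,\quad Y_{m+1,j}=1.
$$
So these entries range over the successive gaps of a list $z_0<\cdots<z_p$,
which consists of $D_{\ell+1}$, possibly preceded by $0$ and possibly followed
by $1$. Hence $A_{\ell+1}$ is the integral \eqref{int} with $f=A_\ell$. Fixing
$z_0=0$ or $z_p=1$ preserves the alternation and the degree bound in the
other variables, so the claim follows from Lemma 1 by induction.

Transposing the tableau shows that $B_\ell$ is alternating, of degree at most
$m+n-1-\ell$ in each variable. Therefore $P$ is a symmetric polynomial,
divisible by $\Delta^2$, of degree at most $m+n-2$ in each variable.

\smallskip\noindent\emph{The other factors.}
The first cell of $D_\ell$ lies in the first row or column, where $a$ cells
precede it. Their entries belong to $(0,x_1)$. The last cell lies in the last
row or column, where $b$ cells follow it. Their entries belong to $(x_k,1)$.
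All remaining entries belong to $(0,1)$, so on the simplex
\begin{equation}\label{bound}
0\leq P(x)\leq x_1^a(1-x_k)^b.
\end{equation}
Expand $P$ in powers of $x_1$. By \eqref{bound}, the coefficients of
$1,x_1,\ldots,x_1^{a-1}$ vanish whenever $0<x_2<\cdots<x_k<1$, hence
identically. So $x_1^a$ divides $P$, and likewise $(1-x_k)^b$ divides $P$. By
symmetry the same is true in every variable. These factors and $\Delta^2$ are
pairwise coprime, so $J$ divides $P$.

\smallskip\noindent\emph{The count.}
In each variable, $J$ has degree
\begin{equation}\label{count}
a+2(k-1)+b=m+n-2.
\end{equation}
Indeed, both sides count the steps of a monotone lattice path from $(1,1)$ to
$(m,n)$ through all the cells of $D_\ell$. Hence $P/J$ is a constant.
\hfill$\Box$

\section{The law of the corner entry}

We return to standard tableaux by the usual coupling, which is also the one
used in \cite{mar}. Put $N=mn$. Let $U_1,\ldots,U_N$ be independent uniform
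variables on $(0,1)$, independent of $X$, and let $Z_1<\cdots<Z_N$ be their
order statistics. Recall that $Z_q$ has the beta law with parameters
$(q,N+1-q)$, whose density is proportional to $x^{q-1}(1-x)^{N-q}$.

\begin{prop}
The array $Y_{i,j}=Z_{X_{i,j}}$ is uniform on $\mathcal Y_{m,n}$. For each
cell, the variable $(N+1)Y_{i,j}-X_{i,j}$ has mean $0$ and variance at most
$(N+1)/4$.
\end{prop}

\noindent{\bf Proof.}
Up to a null set, the relative order of the entries divides
$\mathcal Y_{m,n}$ into congruent simplices, one for each standard tableau
\cite{stan}. The tableau $X$ selects a uniform simplex, and $Z$ a uniform
point in it. For the second assertion, condition on $X_{i,j}=q$ and use that
$Z_q$ has mean $q/(N+1)$ and variance at most $1/(4(N+2))$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem 1.}
By Theorem 3 with $\ell=1$, the variable $Z_{X_{1,n}}$ has the beta law with
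parameters $(n,m)$. So does the $n$-th smallest of $U_1,\ldots,U_{m+n-1}$.
Write the latter as $Z_K$. The index $K$ depends only on the ranks of the
$U_i$, so it is independent of $Z$, as is $X_{1,n}$. The densities of
$Z_1,\ldots,Z_N$ vanish to different orders at $0$ and are thus linearly
independent. It follows that $X_{1,n}$ and $K$ have the same law.

Now $K$ is the $n$-th smallest element of a uniform $(m+n-1)$-subset of
$\{1,\ldots,N\}$. It equals $q$ for exactly
$\binom{q-1}{n-1}\binom{N-q}{m-1}$ of these subsets. \hfill$\Box$

\section{Asymptotic results}

In this section $m=\floor{\rho n}$. By Proposition 1,
\begin{equation}\label{transfer}
X_{i,j}-\bbe X_{i,j}=(N+1)(Y_{i,j}-\bbe Y_{i,j})+R_{i,j},
\qquad \|R_{i,j}\|_2=O(n),
\end{equation}
where $N+1\sim\rho n^2$. The error is negligible at the scales $n^{4/3}$ and
$n^{3/2}$, so it suffices to study $Y$.

\subsection{Proof of Theorem 2}

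As in \cite{mar}, we take the edge limit of the Jacobi ensemble from the
literature. Marchal uses the work of Collins \cite{coll}. We use the following
consequence of a theorem of Johnstone \cite[Theorem 2 and Section 1.4]{john},
which covers all rectangles.

\begin{quote}
Let $\ell/n\to t$ and $m/n\to\rho$, with $0<t<\rho$. Let $\theta_n$ be the
largest point of the ensemble \eqref{jac} with $k=\min(\ell,n)$,
$a=|n-\ell|$ and $b=m-\ell$. There are constants $u_n$ and $v_n$ such that
$$
\frac1{v_n}\left(\log\frac{\theta_n}{1-\theta_n}-u_n\right)\tolaw TW.
$$
They satisfy
$$
u_n\to2\log\tan\frac{\varphi+\gamma}2,\qquad
n^2v_n^3\to
\frac{16}{(1+\rho)^2\sin^2(\varphi+\gamma)\sin\varphi\sin\gamma},
$$
where $\varphi,\gamma\in(0,\pi)$ are given by $\sin^2(\varphi/2)=1/(1+\rho)$
and $\sin^2(\gamma/2)=t/(1+\rho)$.
\end{quote}

Note that $t<\rho$ means $\varphi+\gamma<\pi$. Take $\ell=\floor{tn}$. Then
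$Y_{\ell,n}$ is the last entry of $D_\ell$, so by Theorem 3 it has the law of
$\theta_n$. The function $L(u)=e^u/(1+e^u)$ satisfies
$L'(u_n)\to\frac14\sin^2(\varphi+\gamma)$, and a first-order expansion at
$u_n$ gives
$$
W_n:=\frac{n^{2/3}}{\sigma}\bigl(Y_{\ell,n}-L(u_n)\bigr)\tolaw TW,
\qquad
\sigma^3=\frac{\sin^4(\varphi+\gamma)}{4(1+\rho)^2\sin\varphi\sin\gamma}.
$$

To center at the mean we need $\bbe W_n\to\bbe\,TW$, which follows from a
standard convexity argument. The set $\mathcal Y_{m,n}$ is convex and $W_n$ is
an affine function on it. By the Brunn--Minkowski inequality, the function
$Q_n(s)=\bbp(W_n>s)$ is therefore log-concave. By tightness there is $c>0$
with $\bbp(|W_n|\geq c)\leq1/3$ for all large $n$. Then
$Q_n(c)\leq Q_n(-c)/2$, and log-concavity yields
$$
Q_n(s)\leq 2^{-(s-c)/(2c)}\qquad(s\geq c).
$$
The same bound holds for $-W_n$. So $(W_n)$ is uniformly integrable, the means
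converge, and
$$
\frac{n^{2/3}}{\sigma}\bigl(Y_{\ell,n}-\bbe Y_{\ell,n}\bigr)
\tolaw TW-\bbe\,TW.
$$
This is the continuous form of the theorem. By \eqref{transfer}, Theorem 2
holds with $r=1/(\rho\sigma)$. \hfill$\Box$

\subsection{Proof of Corollary 1}

The beta variable $Y_{1,n}$ has the law of $S/(S+T)$, where $S$ and $T$ are
independent sums of $n$ and $m$ independent standard exponential variables.
We have
$$
\frac S{S+T}-\frac n{m+n}=\frac{m(S-n)-n(T-m)}{(m+n)(S+T)}.
$$
Divided by $n^{3/2}$, the numerator converges in law to
$\sqrt{\rho^2+\rho}\;G$. Divided by $n^2$, the denominator converges in
probability to $(1+\rho)^2$. Hence
$\sqrt n\,(Y_{1,n}-\bbe Y_{1,n})$ converges in law to
$\rho^{1/2}(1+\rho)^{-3/2}G$, and \eqref{transfer} gives the result.
\hfill$\Box$

\section{Concluding remarks}

In Section 2 the rectangular shape matters only for the equality
\eqref{count}. Take any Young diagram with $m$ rows and $n$ columns, and read
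a missing entry below a cell as $1$. For a diagonal of length $k$, let $a$ be
the number of cells before its first cell in the same row or column, and $b$
the number of cells after its last cell in the same row or column. The first
two steps of the proof show that its density is $J$ times a symmetric
polynomial of degree at most
$$
m+n-2-a-2(k-1)-b
$$
in each variable. The Jacobi ensemble appears for rectangles because this
number is zero.

Marchal noticed that the law in Theorem 1 is also that of the position of the
$n$-th north step in a uniform lattice path, and reported finding no
combinatorial link. In Section 3 that path appears naturally: its north steps
occur at the ranks of $U_1,\ldots,U_{m+n-1}$. This explains the equality of
the two laws, although it does not provide a bijection.

\end{document}
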